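\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\Wl}{W_{\rm loc}}

\begin{document}

\title{Hamiltonian systems of PDEs with monotone boundary conditions: a short proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short fixed point argument is used to solve the Hamiltonian systems of PDEs for which Ghoussoub and Moameni proposed a selfdual variational principle. Reversing time in one component turns the linear part into a heat equation, and the boundary condition into a nonexpansive map from final to initial values. No perturbation or regularization of the Lagrangians is then needed. The principle is false as stated in their 2007 preprint. We give a counterexample, and we prove the principle for exactly those boundary Lagrangians for which it holds. The growth restriction is also relaxed to a sharp one, which does not depend on the length of the time interval.
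\end{abstract}

\section{Introduction}

The aim of this note is to give a simple existence proof for Hamiltonian systems of the form
\begin{equation}\label{S}
\left\{\begin{array}{rcl}
J\dot u(t)+J{\cal A}u(t)&\in&\bar\partial L(t,u(t))\quad\mbox{for a.e. }t\in[0,T],\\[2pt]
\big(u(T)-u(0),\,R\frac{u(T)+u(0)}{2}\big)&\in&M,
\end{array}\right.
\end{equation}
and to deduce from it the correct form of the main variational principle of Ghoussoub and Moameni \cite[Theorem 4.1]{GM}.

The setting is theirs. Let $H\neq\{0\}$ be a Hilbert space, regarded as real, and let $A$ be a positive self-adjoint operator on $H$ with compact inverse. In particular $H$ is separable. We write $\la_1>0$ for the least eigenvalue of $A$, and $\xi$ for a corresponding unit eigenvector. On $X=H\times H$, with norm $|\cdot|$, consider
\[
Jx=(-x_2,x_1),\quad Rx=(x_1,-x_2),\quad {\cal A}x=(Ax_1,-Ax_2),\quad \tA x=(Ax_1,Ax_2).
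\]
The space $Y=D(\tA^{1/2})$ carries the scalar product $\ip{x}{y}_Y=\ip{\tA^{1/2}x}{\tA^{1/2}y}$. The norm and scalar product of $L^2_X=L^2(0,T;X)$ are $\|\cdot\|_2$ and $\ip{\cdot}{\cdot}_2$, and
\[
W=\{u\in L^2_X;\ \dot u,\ \tA u\in L^2_X\},\qquad \|u\|_W^2=\|\dot u\|_2^2+\|\tA u\|_2^2 .
\]
The boundary condition is given by a set $M\subset X\times X$. We abbreviate
\[
\Lambda u=J\dot u+J{\cal A}u,\qquad a(u)=u(T)-u(0),\qquad b(u)=R\,\frac{u(T)+u(0)}{2}.
\]
Throughout, $L:[0,T]\times X\times X\to\R\cup\{+\infty\}$ is a time dependent {\it anti-selfdual Lagrangian} \cite{G1}. This means that $L$ is Lebesgue$\,\otimes\,$Borel measurable, that each $L(t,\cdot,\cdot)$ is proper, convex and lower semi-continuous, and that its Legendre transform in both variables satisfies $L^*(t,p,x)=L(t,-x,-p)$. The associated vector field is
\[
\bar\partial L(t,x)=\{p\in X;\ L(t,x,-p)=\ip{x}{p}\}.
\]
For $L(t,x,p)=\varphi(t,x)+\varphi^*(t,-p)$ it is the subdifferential $\partial\varphi(t,x)$.

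\subsection*{(A) The variational principle and its correction}

Given $\beta>0$ and a proper function $\ell:X\times X\to\R\cup\{+\infty\}$, the functional studied in \cite{GM} is
\begin{equation}\label{I}
I(u)=\int_0^T\big\{L(t,u,-\Lambda u)-\ip{u}{\Lambda u}\big\}\,dt
+\Big\{\tfrac1\beta\ell(a,b)+\big(\tfrac1\beta\ell\big)^*(b,a)-2\ip{a}{b}\Big\},
\end{equation}
where $a=a(u)$ and $b=b(u)$. Both braces are non-negative, and the second one vanishes exactly on
\[
M_\ell=\big\{(a,b)\in X\times X;\ (b,a)\in\partial\big(\tfrac1\beta\ell\big)(a,b)\big\}.
\]
Let $c$ be a constant such that $\max_t|u(t)|\le c\|u\|_W$ on $W$. Theorem 4.1 of \cite{GM} asserts that $I$ vanishes at some $u\in W$, which then solves the corresponding system, under the following hypotheses.
\begin{itemize}
\item $-\alpha(t)\le L(t,x,0)\le\frac\beta2|x|^2+\gamma(t)$, where $\alpha,\gamma\in L^2(0,T;\R_+)$ and $0<\beta<\frac1{8c\sqrt T}$.
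\item $\ell$ is convex, bounded below, finite at the origin, lower semi-continuous on $Y\times Y$, and $\ell(x,p)\ge-\ip{x}{\tA p}$.
\end{itemize}
This statement cannot be proved as it stands. Its hypotheses allow $M_\ell=\{(0,0)\}$, which prescribes both $u(0)$ and $u(T)$ for a first order system, and the infimum of $I$ can then be positive (Example 2). The missing hypothesis is the following condition on $M=M_\ell$.
\begin{description}
\item[$(C_M)$] Every $y\in Y$ can be written as $y=b+\frac a2$ with $(a,b)\in M\cap(Y\times Y)$.
\end{description}
We show that it is both necessary and sufficient, and that it replaces all the above assumptions on $\ell$. The only assumption on $L$ will be
\begin{description}
\item[$(C_L)$] For some $\gamma\in L^1(0,T;\R_+)$, one has $L(t,x,0)\le\frac\beta2|x|^2+\gamma(t)$ for a.e.\ $t$ and all $x\in X$,
\end{description}
with $\beta<\la_1/2$. The constant path $u=(\xi,0)$ shows that $c\sqrt T\ge1/\la_1$. The hypothesis of \cite{GM} therefore forces $\beta<\la_1/8$, however small $T$ may be, and so it implies ours. Remark \ref{L2} gives the exact form of $(C_M)$ when only $\gamma\in L^2$ is admitted.

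\subsection*{(B) The reversal of time in one component}

The operator $\Lambda$ couples a forward and a backward heat equation. For $z(t)=(u_1(t),-u_2(T-t))$ both run forward, and
\[
z(0)=b(u)-\tfrac12a(u),\qquad z(T)=b(u)+\tfrac12a(u).
\]
These are Minty's coordinates \cite{Mi} for the pair $(a,b)$. A monotone boundary condition thus reads $z(0)=N(z(T))$, with $N$ nonexpansive. Since $e^{-T\tA}$ is a strict contraction, the problem $\Lambda u=f$ with such a boundary condition is solved by the contraction principle.

\subsection*{(C) The use of a fixed point in place of a perturbed functional}

Writing $u=Kf$ for that solution reduces (\ref{S}) to the inclusion $f\in\bar\partial L(\cdot,Kf)$, to which Kakutani's theorem applies on a ball of $L^2_X$. By comparison, the argument of \cite{GM} represents $I$ through an anti-symmetric Hamiltonian, proves coercivity in three lemmas, applies the min-max principle of \cite{G2} to inf-convolutions of $L$ and $\ell$, and then passes to the limit. None of these steps is needed here.

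The individual devices are classical. Reversing time in the adjoint variable is familiar from parabolic control theory. Freezing the right-hand side and applying a fixed point theorem is a standard way to treat evolution equations and inclusions with periodic or nonlocal conditions. See Papageorgiou \cite{Pa}, Vrabie \cite{V}, and Paicu and Vrabie \cite{PV}, whose scheme is the closest to ours. Periodic Hamiltonian systems in Hilbert space were studied by Barbu \cite{Ba}. Boundary conditions relating the difference and the mean of the endpoints come from \cite{GM0,GM}. What we add is the reduction in (B), which brings (\ref{S}) within reach of this scheme, together with the condition $(C_M)$ and the sharp constant.

Section 2 contains the classical theorems we quote and two lemmas. Section 3 contains the main theorem, a variant for selfdual boundary Lagrangians on $Y$, and the examples. The parabolic and Schr\"odinger results of \cite{GM} are not discussed. Our comments refer only to the preprint \cite{GM}. We have not compared it with the later accounts \cite{GM1,G3}, in which the statement may differ.

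\section{Basic properties of the vector field and of the linear flow}

A subset $M$ of $E\times E$, where $E$ is a Hilbert space, is {\it monotone} if $\ip{a-a'}{b-b'}\ge0$ for all $(a,b),(a',b')\in M$. Expanding the squares shows that this is the same as
\begin{equation}\label{cayley}
\big|(b-\tfrac a2)-(b'-\tfrac{a'}2)\big|\le\big|(b+\tfrac a2)-(b'+\tfrac{a'}2)\big|.
\end{equation}
In particular, a pair of $M$ is determined by $b+\frac a2$. We shall use three classical results.

\begin{theorem}[Minty \cite{Mi}]\label{minty}
If $M$ is maximal monotone, then $(a,b)\mapsto b+\frac a2$ maps $M$ onto $E$. Hence, by {\rm(\ref{cayley})}, there is a nonexpansive map $N:E\to E$ such that
$M=\{(a,b);\ b-\frac a2=N(b+\frac a2)\}$.
\end{theorem}

\begin{theorem}[Kakutani--Fan--Glicksberg \cite{F,Gl}]\label{kakutani}
Let $D$ be a non-empty bounded closed convex subset of a separable Hilbert space. Suppose that $\Phi$ assigns to each $f\in D$ a non-empty convex set $\Phi(f)\subset D$, and that its graph is weakly sequentially closed. Then $f\in\Phi(f)$ for some $f\in D$.
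\end{theorem}
This is the usual statement, applied to the weak topology of $D$, which is compact and metrizable.

\begin{theorem}[Rockafellar \cite{R}]\label{rock}
Let $E$ be a separable Hilbert space, and let $k:[0,T]\times E\to\R\cup\{+\infty\}$ be Lebesgue$\,\otimes\,$Borel measurable, with each $k(t,\cdot)$ proper, convex and lower semi-continuous. If $k(\cdot,0)$ and $k^*(\cdot,0)$ are integrable, then the functionals $\int_0^Tk(t,w(t))\,dt$ and $\int_0^Tk^*(t,w(t))\,dt$ are Legendre transforms of each other on $L^2(0,T;E)$.
\end{theorem}

\subsection*{The vector field on path space}

For $u\in L^2_X$, let $F(u)$ be the set of all $f\in L^2_X$ such that $f(t)\in\bar\partial L(t,u(t))$ for a.e.\ $t$.

\begin{lemma}\label{field}
Assume $(C_L)$. Then:
\begin{enumerate}
\item Every $f\in F(u)$ satisfies $|f(t)|\le2\beta|u(t)|+\sqrt{2\beta\gamma(t)}$ for a.e.\ $t$.
\item If $f_n\in F(u_n)$, $u_n\to u$ strongly and $f_n\rightharpoonup f$ weakly in $L^2_X$, then $f\in F(u)$.
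\item For every $u\in L^2_X$, the set $F(u)$ is convex and non-empty.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Anti-selfduality means that
\begin{equation}\label{sd}
L(t,x,-p)=\sup_{y,q\in X}\{\ip{y}{p}+\ip{x}{q}-L(t,y,-q)\}.
\end{equation}
The choices $(y,q)=(x,p)$ and $(y,q)=(p/\beta,0)$ give
\begin{equation}\label{lower}
L(t,x,-p)\ge\ip{x}{p}\qquad\mbox{and}\qquad L(t,x,-p)\ge\frac{|p|^2}{2\beta}-\gamma(t).
\end{equation}
So $p\in\bar\partial L(t,x)$ implies $|p|^2\le2\beta|x||p|+2\beta\gamma(t)$, which yields part 1.

Set ${\cal L}(u,f)=\int_0^TL(t,u(t),-f(t))\,dt$. By (\ref{lower}) we have ${\cal L}(u,f)\ge\ip{u}{f}_2$, and
\[
F(u)=\{f\in L^2_X;\ {\cal L}(u,f)\le\ip{u}{f}_2\}.
\]
Since $0\le L(t,0,0)\le\gamma(t)$, Theorem \ref{rock} turns (\ref{sd}) into
\begin{equation}\label{sd2}
{\cal L}(u,f)=\sup_{v,g\in L^2_X}\{\ip{v}{f}_2+\ip{u}{g}_2-{\cal L}(v,g)\}.
\end{equation}
Thus ${\cal L}$ is convex and weakly lower semi-continuous. This proves part 2 and the convexity of $F(u)$.

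To find an element of $F(u)$, we use a subgradient argument as in \cite{G1}. The convex function
\[
V(v)=\inf_{g\in L^2_X}\{{\cal L}(v,g)-\ip{u}{g}_2\}
\]
satisfies $V(u)\ge0$. It is bounded above on bounded sets, because $V(v)\le{\cal L}(v,0)$. It is therefore finite and continuous, and has a subgradient $f$ at $u$. Hence ${\cal L}(v,g)-\ip{u}{g}_2\ge\ip{v-u}{f}_2$ for all $v$ and $g$. By (\ref{sd2}), this says that ${\cal L}(u,f)\le\ip{u}{f}_2$. \hfill$\square$

\subsection*{The heat equation}

For $x\in X$ and $g\in L^2_X$, the solution $z\in C([0,T];X)$ of $\dot z+\tA z=g$, $z(0)=x$, is
\begin{equation}\label{duhamel}
z(t)=e^{-t\tA}x+Gg(t),\qquad\mbox{where}\quad Gg(t)=\int_0^te^{-(t-s)\tA}g(s)\,ds.
\end{equation}
The next facts are standard. The norms of $Y$ and $W$ are taken to be $+\infty$ outside these spaces.

\begin{lemma}\label{heat}
Let $z$ be given by {\rm(\ref{duhamel})}. Then
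\begin{eqnarray}
|z(T)|^2-|z(0)|^2+2\la_1\|z\|_2^2&\le&2\ip{g}{z}_2,\label{E1}\\
\|z\|_W^2+|z(T)|_Y^2&=&|z(0)|_Y^2+\|g\|_2^2.\label{E2}
\end{eqnarray}
Moreover:
\begin{enumerate}
\item $z(T)\in Y$, and $\dot z,\tA z\in L^2(\delta,T;X)$ for $0<\delta<T$. One has $z\in W$ if and only if $x\in Y$.
\item The map $g\mapsto Gg(T)$ sends $L^2_X$ onto $Y$.
\item $|Gg(t)|\le(2\la_1)^{-1/2}\|g\|_2$. If $g_n\rightharpoonup g$ in $L^2_X$, then $Gg_n(t)\to Gg(t)$ in $X$ for each $t$, and $Gg_n\to Gg$ in $L^2_X$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} In an orthonormal eigenbasis of $\tA$, the equation reads $\dot z_k+\mu_kz_k=g_k$, with $\mu_k\ge\la_1$. Multiplying it by $2z_k$, integrating and summing over $k$ gives (\ref{E1}). Squaring it, integrating and summing gives (\ref{E2}).

1) By (\ref{E2}) with $x=0$, we have $Gg\in W$ and $Gg(T)\in Y$. Since $e^{-t\tA}x$ is smooth with values in $D(\tA)$ for $t>0$, the first assertions follow. The last one is then read off from (\ref{E2}).

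2) For $y\in Y$, the path $w(t)=\frac tTe^{-(T-t)\tA}y$ lies in $W$ by part 1, and goes from $0$ to $y$. Take $g=\dot w+\tA w$.

3) By the Cauchy--Schwarz inequality, the component of $Gg(t)$ along the eigenvalues $\mu_k\ge\mu$ has norm at most $(2\mu)^{-1/2}\|g\|_2$. This gives the bound. It also shows that $g\mapsto Gg(t)$ is a norm limit of finite rank operators, hence compact. Convergence in $L^2_X$ follows by dominated convergence. \hfill$\square$

\section{Hamiltonian systems with monotone boundary conditions}

The following is the main result.

\begin{theorem}\label{main}
Let $T>0$ and $0<\beta<\la_1/2$. For a monotone set $M\subset X\times X$, the following are equivalent:
\begin{description}
\item[(i)] $M$ satisfies $(C_M)$.
\item[(ii)] For every $L$ satisfying $(C_L)$, the system {\rm(\ref{S})} has a solution in $W$.
\end{description}
If $\ell$ is any proper function on $X\times X$, then $M=M_\ell$ is monotone, and these conditions are also equivalent to:
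\begin{description}
\item[(iii)] For every $L$ satisfying $(C_L)$, the functional {\rm(\ref{I})} has infimum zero on $W$, and attains it.
\end{description}
Its minimizers are then exactly the solutions of {\rm(\ref{S})} in $W$.
\end{theorem}

In \cite{GM} the boundary condition is displayed as $b\in\bar\partial(\frac1\beta\ell)(a)$, which is defined there to mean $(b,-a)\in\partial(\frac1\beta\ell)(a,-b)$. This is the set $M_{\check\ell}$ for $\check\ell(x,p)=\ell(x,-p)$, so the theorem covers that sign convention too.

We first treat maximal monotone sets, in a slightly larger space. Let $\Wl$ consist of the paths $u\in C([0,T];X)$ such that $\dot u$ and $\tA u$ are locally square integrable on $(0,T)$, and $\Lambda u\in L^2_X$.

\begin{proposition}\label{max}
Let $M\subset X\times X$ be maximal monotone, and let $L$ satisfy $(C_L)$ with $0<\beta<\la_1/2$. Then {\rm(\ref{S})} has a solution in $\Wl$.
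\end{proposition}

The proof rests on one lemma.

\begin{lemma}\label{K}
Let $M\subset X\times X$ be maximal monotone. For each $f\in L^2_X$ there is a unique $u=Kf\in\Wl$ such that $\Lambda u=f$ and $(a(u),b(u))\in M$. Moreover,
\begin{equation}\label{lip}
\|Kf-Kf'\|_2\le\frac1{\la_1}\|f-f'\|_2\qquad\mbox{for all }f,f'\in L^2_X,
\end{equation}
and $f_n\rightharpoonup f$ implies $Kf_n\to Kf$ strongly in $L^2_X$.
\end{lemma}

\noindent{\bf Proof:} Define two isometric bijections of $L^2_X$ by
\[
\Theta u(t)=(u_1(t),-u_2(T-t)),\qquad\hat f(t)=(f_2(t),-f_1(T-t)).
\]
The first is an involution and preserves $W$. Put $z=\Theta u$. Since $\Lambda u=(-\dot u_2+Au_2,\ \dot u_1+Au_1)$, the equation $\Lambda u=f$ is equivalent to $\dot z+\tA z=\hat f$. Also,
\begin{equation}\label{ends}
z(0)=(u_1(0),-u_2(T))=b(u)-\tfrac12a(u),\qquad z(T)=(u_1(T),-u_2(0))=b(u)+\tfrac12a(u).
\end{equation}
By Theorem \ref{minty}, the boundary condition becomes $z(0)=N(z(T))$. In view of Lemma \ref{heat}(1), the solutions in $\Wl$ therefore correspond exactly to the paths $z(t)=e^{-t\tA}x+G\hat f(t)$ for which
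\begin{equation}\label{banach}
x=N\big(e^{-T\tA}x+G\hat f(T)\big).
\end{equation}
The right-hand side is a contraction in $x$, of ratio $e^{-\la_1T}$, so there is exactly one such $x$. If $x'$ and $z'$ correspond to $f'$, then (\ref{banach}) gives
\begin{equation}\label{dep}
(1-e^{-\la_1T})\,|x-x'|\le|G\hat f(T)-G\hat f'(T)|.
\end{equation}
Together with Lemma \ref{heat}(3), this proves the continuity assertion. Finally, $w=z-z'$ satisfies $|w(0)|\le|w(T)|$ because $N$ is nonexpansive. Hence (\ref{E1}) yields $\la_1\|w\|_2^2\le\|f-f'\|_2\|w\|_2$, which gives (\ref{lip}). \hfill$\square$

\paragraph{Proof of Proposition \ref{max}:} Set $\Phi(f)=F(Kf)$. By Lemmas \ref{field} and \ref{K}, $\Phi$ has non-empty convex values and a weakly sequentially closed graph, and every $g\in\Phi(f)$ satisfies
\[
\|g\|_2\le\frac{2\beta}{\la_1}\|f\|_2+C,\qquad\mbox{where}\quad C=2\beta\|K0\|_2+\sqrt{2\beta\|\gamma\|_{L^1}}.
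\]
Since $2\beta<\la_1$, the closed ball $D$ of $L^2_X$ with center $0$ and radius $C/(1-2\beta/\la_1)$ is mapped into itself. Theorem \ref{kakutani} provides $f\in F(Kf)$, and $u=Kf$ solves (\ref{S}). \hfill$\square$

\paragraph{Proof of Theorem \ref{main}:} By Zorn's lemma, $M$ is contained in a maximal monotone set $\bar M$. Let $N$ and $K$ be the maps associated with $\bar M$.

(i)$\Rightarrow$(ii). Let $u$ be the solution given by Proposition \ref{max} for $\bar M$, and let $z=\Theta u$. By Lemma \ref{heat}(1), $y=z(T)$ belongs to $Y$. By (\ref{ends}) and (\ref{cayley}), $(a(u),b(u))$ is the only pair of $\bar M$ with $b+\frac a2=y$. Condition $(C_M)$ therefore places this pair in $M\cap(Y\times Y)$. Thus $u$ solves (\ref{S}), and $z(0)\in Y$, which means that $u\in W$.

(ii)$\Rightarrow$(i). We test with quadratic Lagrangians. Put $\eps=\beta/2$ and, for $h\in L^2_X$,
\begin{equation}\label{Lh}
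L_h(t,x,p)=\varphi(t,x)+\varphi^*(t,-p),\qquad\varphi(t,x)=\frac\eps2|x|^2+\ip{h(t)}{x}.
\end{equation}
Then $\bar\partial L_h(t,x)=\{\eps x+h(t)\}$, and $(C_L)$ holds because
\begin{equation}\label{Lh2}
L_h(t,x,0)=\frac1{2\eps}|\eps x+h(t)|^2\le\frac\beta2|x|^2+\frac2\beta|h(t)|^2.
\end{equation}
Fix $y\in Y$. By Lemma \ref{heat}(2), there is $f\in L^2_X$ with $G\hat f(T)=y-e^{-T\tA}N(y)$. Then $x=N(y)$ solves (\ref{banach}), so that $v=Kf$ satisfies $(\Theta v)(T)=y$.

Take $h=f-\eps v$, and let $u\in W$ solve (\ref{S}) for $L_h$. Both $u$ and $v$ are fixed points of $w\mapsto K(\eps w+h)$, which is a strict contraction of $L^2_X$ by (\ref{lip}). Hence $u=v$. It follows that $(a(v),b(v))\in M$ and that $\Theta v\in W$, so both endpoints of $\Theta v$ lie in $Y$. By (\ref{ends}), this pair is the one required by $(C_M)$.

Now let $(a,b),(a',b')\in M_\ell$. The monotonicity of the subdifferential of $\frac1\beta\ell$ gives $2\ip{a-a'}{b-b'}\ge0$, so $M_\ell$ is monotone. By (\ref{lower}) and the Fenchel inequality, $I\ge0$ on $W$, with equality exactly at the solutions of (\ref{S}) for $M=M_\ell$. Hence (ii) and (iii) are equivalent. \hfill$\square$

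\begin{remark}\label{L2}\rm
The lower bound on $L(t,x,0)$ in \cite{GM} is automatic, by (\ref{lower}). If, as there, only $\gamma\in L^2$ is admitted in $(C_L)$, then Theorem \ref{main} holds with ``every $y\in Y$'' in $(C_M)$ replaced by ``every $y\in Y_0$'', where
\[
Y_0=\{Gg(T);\ g\in L^4(0,T;X)\}\subset Y.
\]
Indeed, the paths $ty/T$ show that the linear space $Y_0$ contains $D(\tA)$, and hence the range of $e^{-T\tA}$. In (i)$\Rightarrow$(ii), Lemma \ref{field}(1) now gives $\Lambda u\in L^4$, so that $z(T)\in Y_0$. In (ii)$\Rightarrow$(i), for $y\in Y_0$ we can choose $f\in L^4$. Then $h\in L^4$, and (\ref{Lh2}) provides $\gamma\in L^2$.

Thus \cite[Theorem 4.1]{GM} is proved here for every $\ell$ for which it holds for all the Lagrangians $L$ that it allows.
\end{remark}

\subsection{Selfdual boundary Lagrangians on the space $Y$}

The inequality $\ell(x,p)\ge-\ip{x}{\tA p}$ assumed in \cite{GM} suggests a second way to repair the principle, namely to use the scalar product of $Y$ in the boundary term. No extra condition is then needed. We make no claim of priority for this formulation, and record it because the same proof applies.

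\begin{theorem}\label{Yversion}
Let $L$ satisfy $(C_L)$ with $0<\beta<\la_1/2$, and let $M\subset Y\times Y$ be maximal monotone for the scalar product of $Y$. Then {\rm(\ref{S})} has a solution in $W$. In particular, if $\ell$ is anti-selfdual on $Y\times Y$, with $Y$ identified with its own dual, then
\[
\int_0^T\big\{L(t,u,-\Lambda u)-\ip{u}{\Lambda u}\big\}\,dt+\ell(a(u),-b(u))-\ip{a(u)}{b(u)}_Y
\]
has infimum zero on $W$, and attains it.
\end{theorem}

\noindent{\bf Proof:} The map $N$ is now nonexpansive on $Y$. Solving (\ref{banach}) in $Y$ defines $K:L^2_X\to W$, and (\ref{dep}) holds in the norm of $Y$. Estimate (\ref{lip}) follows from (\ref{E2}), since $|w(0)|_Y\le|w(T)|_Y$ and $\la_1\|w\|_2\le\|w\|_W$. So $\Phi=F\circ K$ maps a ball $D$ into itself, as before.

By (\ref{dep}), (\ref{E2}) and Lemma \ref{heat}(3), there is $\kappa$ such that $|Kf(t)|\le\kappa$ for all $f\in D$ and all $t$. By Lemma \ref{field}(1), $\Phi$ maps $D$ into the closed convex set
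\[
D'=\big\{f\in D;\ |f(t)|\le2\beta\kappa+\sqrt{2\beta\gamma(t)}\ \mbox{ a.e.}\big\}.
\]
Suppose that $f_n\rightharpoonup f$ in $D'$, and put $g_n=\hat f_n-\hat f$. Splitting the integral in (\ref{duhamel}) at $T-\delta$ and using (\ref{E2}), we get
\[
|Gg_n(T)|_Y\le|e^{-\delta\tA}Gg_n(T-\delta)|_Y+\|g_n\|_{L^2(T-\delta,T;X)}.
\]
The last term tends to zero with $\delta$, uniformly in $n$, because the $|g_n|$ are dominated by one function of $L^2$. For fixed $\delta$, the other term tends to zero by Lemma \ref{heat}(3), since $e^{-\delta\tA}$ is bounded from $X$ to $Y$. Now (\ref{dep}) and Lemma \ref{heat}(3) give $Kf_n\to Kf$ in $L^2_X$. Theorem \ref{kakutani} thus applies on $D'$ and yields a solution.

For the last assertion, the functional is non-negative as in (\ref{lower}). It vanishes at the solution obtained for $M=\{(a,b);\ \ell(a,-b)=\ip{a}{b}_Y\}$, a set which is maximal monotone for every anti-selfdual $\ell$ by a theorem of Burachik and Svaiter \cite{BS}. \hfill$\square$

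\subsection{Examples and counterexamples}

\subsubsection*{Example 1: Periodic, anti-periodic and prescribed boundary values}

Let $\psi$ be proper, convex and lower semi-continuous on $X$. The condition $b\in\frac1\beta\partial\psi(a)$ of \cite[Theorem 4.6]{GM} defines a maximal monotone set, which equals $M_\ell$ for $\ell(x,p)=\psi(x)+\psi^*(\beta p)$. Proposition \ref{max} gives a solution in $\Wl$ for every such $\psi$, and $(C_M)$ reduces to $N(Y)\subset Y$. The usual cases are the following.
\begin{itemize}
\item Periodic orbits: $M=\{0\}\times X$ and $N(y)=y$. The solution is in $W$.
\item Anti-periodic orbits: $M=X\times\{0\}$ and $N(y)=-y$. The solution is in $W$.
\item Prescribed values $u_1(0)=p_0$ and $u_2(T)=q_0$: here $N$ is the constant $(p_0,-q_0)$. A solution exists for all $p_0,q_0\in H$, and it is in $W$ if and only if $(p_0,q_0)\in Y$.
\end{itemize}

\subsubsection*{Example 2: An overdetermined boundary Lagrangian}

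Take any $A$ and $T$, and any $0<\beta<\frac1{8c\sqrt T}$. Let $\ell$ be zero at $(0,0)$ and $+\infty$ elsewhere. It satisfies all the hypotheses of \cite[Theorem 4.1]{GM}. The boundary term of $I$ is zero if $u(0)=u(T)=0$, and $+\infty$ otherwise. With $\eps=\beta/2$ and $\mu=(\la_1^2-\eps^2)^{1/2}$, the path
\[
h(t)=e^{\mu t}\big(\eps\xi,\ (\la_1+\mu)\xi\big)
\]
satisfies $\Lambda h=\eps h$. The Lagrangian $L_h$ of (\ref{Lh}) satisfies the hypothesis of \cite{GM}, by (\ref{Lh2}). If $u\in W$ vanishes at both ends, an integration by parts gives $\ip{\Lambda u-\eps u}{h}_2=\ip{u}{\Lambda h-\eps h}_2=0$. Therefore
\[
I(u)=\frac1{2\eps}\|\Lambda u-\eps u-h\|_2^2\ \ge\ \frac1{2\eps}\|h\|_2^2>0 .
\]
The infimum of $I$ is thus positive, and the system has no solution.

The system also has no solution for $L_h$ and $\ell(x,p)=\frac12|x|_Y^2+\frac12|p|_Y^2$. In that case $M_\ell$ is given by $\tA a=\beta b$ and $\tA b=\beta a$, which force $a=b=0$ because $\beta<\la_1$. Both boundary Lagrangians are even in $p$, so the sign convention plays no role.

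The proof of \cite[Lemma 4.2]{GM} breaks down where it asserts that $\Lambda$ maps the paths vanishing at both ends onto a dense subspace of $L^2_X$. That subspace is orthogonal to $(0,e^{\la_1t}\xi)$.

\subsubsection*{Example 3: The constant $\la_1/2$ cannot be increased}

On $\R^2$, let $k(r,\sigma)=\frac14(\max\{r,\sigma\}+\sigma)^2$ for $\sigma\ge0$, and $k=+\infty$ for $\sigma<0$. Then $k^*(\sigma,r)=k(r,\sigma)$. Indeed, the supremum of $r'\sigma+\sigma'r-k(r',\sigma')$ is infinite if $\sigma<0$. If $\sigma\ge0$, it may be restricted to $r'\ge\sigma'\ge0$, and with $m=r'+\sigma'$ it becomes
\[
\sup_{m\ge0}\Big\{\frac m2\big(\max\{r,\sigma\}+\sigma\big)-\frac{m^2}4\Big\}=k(r,\sigma).
\]
Let $d=(\xi,\xi)/\sqrt2$, and define
\[
L(x,-\sigma d)=\frac1{\la_1}k\big(\la_1(\ip{x}{d}+1),\sigma\big)-\sigma,\qquad L(x,p)=+\infty\ \mbox{ for }p\notin\R d.
\]
The identity for $k^*$ gives (\ref{sd}), so $L$ is anti-selfdual. Since $L(x,0)\le\frac{\la_1}4(|x|+1)^2$, it satisfies $(C_L)$ for every $\beta>\la_1/2$.

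The equality $k(r,\sigma)=r\sigma$ forces $\sigma\ge r$. Hence every $p\in\bar\partial L(x)$ satisfies $\ip{p}{d}\ge\la_1\ip{x}{d}+\la_1$. On the other hand, every periodic path satisfies $\int_0^T\ip{\Lambda u}{d}\,dt=\la_1\int_0^T\ip{u}{d}\,dt$. So the system has no periodic solution, for any $T>0$.

\end{document}
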